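\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Lo}{\mathcal{L}_0}
\newcommand{\mm}{\mathfrak{m}}

\title{An Elementary Computation of the {\L}ojasiewicz Exponent\\
of a Semiquasihomogeneous Singularity\thanks{MSC 2020: 32S05, 58K05.
Keywords: {\L}ojasiewicz exponent, quasihomogeneous singularity, polar curve.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:(\C^n,0)\to(\C,0)$ be semiquasihomogeneous of degree $1$ for weights
$l_1,\dots,l_n\in(0,1/2]$. By a theorem of Brzostowski, also proved by
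Abderrahmane, its {\L}ojasiewicz exponent equals $\max_j(1/l_j-1)$. Both proofs
rest on theorems about deformations with constant Milnor number. We replace
these theorems by a comparison of one coefficient in Euler's identity,
differentiated along an algebraic curve. Only textbook facts are used. We also
give short proofs of Brzostowski's formulas for arbitrary real weights and for
arbitrary coordinates.
\end{abstract}

\section{Introduction}

The {\L}ojasiewicz exponent of a holomorphic germ $f:(\C^n,0)\to(\C,0)$ with an
isolated critical point measures how small the gradient of $f$ can become near
that point:
\[
 \Lo(f):=\inf\{\theta>0:\ \|\nabla f(z)\|\geqslant c\|z\|^{\theta}
 \text{ for some } c>0 \text{ and all small } z\}.
\]
It is independent of the norm and of the coordinates. It is finite by the
Nullstellensatz, and it is at least $1$ because $\nabla f(0)=0$.

If $f$ is semiquasihomogeneous of degree $1$ with weights $l_j\in(0,1/2]$, then
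\begin{equation}\label{formula}
 \Lo(f)=\max_{1\leqslant j\leqslant n}\Bigl(\frac1{l_j}-1\Bigr).
\end{equation}
For $n\leqslant3$ this is due to \textsc{Krasi\'nski}, \textsc{Oleksik} and
\textsc{P{\l}oski} \cite{KOP09} when $f$ is quasihomogeneous, and higher terms
were allowed in \cite{BKO12}. After an incomplete attempt \cite{TYZ10}, the
formula was established for every $n$ by \textsc{Brzostowski}
\cite[Thm.~3]{Brz15} and, independently, by \textsc{Abderrahmane} \cite{Abd17}.

The inequality $\leqslant$ in \eqref{formula} is easy. For the reverse one, the
method of \cite[Prop.~2]{KOP09} requires us to know that, for quasihomogeneous
$f$ with smallest weight $l_1<1/2$, the polar curve
$\{\partial_2f=\dots=\partial_nf=0\}$ is not contained in $\{z_1=0\}$. This is
the real difficulty. Both \cite{Brz15} and \cite{Abd17} observe that otherwise a
family $f+sz_1^k$ would have constant Milnor number, and then appeal to a
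theorem on such families. The former uses \textsc{Trotman}'s equimultiplicity
theorem (see \cite{PT13}). The latter uses \textsc{Varchenko}'s description of
the $\mu$-constant stratum \cite{Var82}, which comes from mixed Hodge theory. A
recent non-vanishing theorem of the same kind, due to \textsc{Ma}
\cite[Thm.~3.6]{Ma26}, also goes through a $\mu$-constant family.

We find the required point of the polar curve directly
(Proposition~\ref{polar}). Starting from any point with $z_1\neq0$, we move to
infinity while keeping $\partial_2f,\dots,\partial_nf$ constant. For a suitable
way of going to infinity, Euler's identity shows that the limiting weighted
direction is such a point. One rescaling of $f$ then gives both inequalities in
\eqref{formula}, higher terms included. Milnor numbers do not occur, and no
earlier result on the {\L}ojasiewicz exponent is invoked.

The complete proof of \eqref{formula} consists of Proposition~\ref{polar} and
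Theorem~\ref{main}. The remainder of the note recovers its two extensions,
\cite[Thms.~4 and~5]{Brz15}, as Theorems~\ref{weak} and~\ref{free}. All three
theorems are Brzostowski's; our contribution lies in the proofs.

\section{Definitions and Known Facts}

We use the classes of functions of \cite{Brz15}, with the degree normalized
to~$1$.

\begin{definition}
Fix \emph{weights} $l=(l_1,\dots,l_n)\in\mathbb{R}^n$ and give the monomial
$z^b$ the \emph{weighted degree} $\langle b,l\rangle=\sum b_jl_j$. Let
$E_\lambda$, respectively $E_{>\lambda}$, be the space of germs all of whose
monomials have weighted degree equal to $\lambda$, respectively greater than
$\lambda$.
\begin{itemize}
\item A germ $f$ of order at least $2$ is \emph{weakly semiquasihomogeneous} of
type $(1;l)$ if $f=f_0+f_+$, where $f_0\in E_1$ has an isolated critical point
at $0$ and $f_+\in E_{>1}$. We call $f_0$ its \emph{principal part}.
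\item If in addition all $l_j$ are rational and lie in $(0,1/2]$, then $f$ is
\emph{semiquasihomogeneous}. In this case $f_0$ is a polynomial.
\end{itemize}
The prefix ``semi'' is dropped when $f_+=0$.
\end{definition}

Apart from the inverse function theorem and linear algebra, we need the
following standard facts (see e.g.\ \cite{Mum76,GLS07}).

\begin{itemize}
\item[(A)] \emph{Dimension.} The common zero set of $N-1$ holomorphic functions
on an open subset of $\C^N$ has no isolated points. If the functions are
polynomials on $\C^N$, every point of this set lies on an irreducible algebraic
curve contained in it. A bounded algebraic subset of $\C^N$ is finite.

\item[(B)] \emph{Normalization.} An irreducible algebraic curve in $\C^n$ is the
image of $X\setminus S$ under a map $(z_1,\dots,z_n)$, where $X$ is a compact
connected Riemann surface, the $z_j$ are meromorphic on $X$, and
$S\neq\emptyset$ is the set of points at which some $z_j$ has a pole.

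\item[(C)] \emph{Morse lemma with parameters.} Let $f(x,y)$ be a germ of order
at least $2$ whose Hessian in the variables $x$ is invertible at $0$, and let
$x=\chi(y)$, $\chi(0)=0$, solve $\nabla_xf=0$. Then a biholomorphic change of
coordinates turns $f$ into $f(\chi(y),y)+\sum x_i^2$.
\end{itemize}

Fact (C) is not needed for formula \eqref{formula}.

\section{Results}

\begin{notation}
We write $\partial_j:=\partial/\partial z_j$ and use the maximum norm. The
maximal ideal of $\mathcal{O}:=\C\{z_1,\dots,z_n\}$ is $\mm$. Given positive
integers $q_1,\dots,q_n$, we put $t\cdot z:=(t^{q_1}z_1,\dots,t^{q_n}z_n)$.
\end{notation}

The following proposition is the heart of the matter.

\begin{proposition}\label{polar}
Let $d,q_1,\dots,q_n$ be positive integers with $q_1+q_j<d$ for all
$j\geqslant2$. Let $h$ be a polynomial with $h(t\cdot z)=t^dh(z)$ and with no
critical point in $\C^n\setminus\{0\}$. Then there is a point $a\in\C^n$ such
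that
\[
 a_1\neq0\qquad\text{and}\qquad \partial_2h(a)=\dots=\partial_nh(a)=0 .
\]
\end{proposition}

\begin{proof}
We may assume $n\geqslant2$, so that $q_j<d$ for all $j$. Take a point $p$ with
$p_1\neq0$. By (A), there is an irreducible algebraic curve through $p$ on which
$\partial_2h,\dots,\partial_nh$ have constant values $c_2,\dots,c_n$. Apply (B)
to it. If $z_1$ is non-constant on $X$, choose a pole of $z_1$; otherwise
$z_1\equiv p_1$, and we choose any point of $S$. With $1/t$ as a local
coordinate at the chosen point, the $z_j$ become Laurent series in decreasing
powers of $t$. Let $\deg$ denote the highest exponent, with $\deg0=-\infty$. By
our choice,
\[
 m:=\deg z_1\geqslant0,\qquad r:=\max_j\frac{\deg z_j}{q_j}>0 .
\]
Substituting a power of $t$ for $t$, we may assume that $r$ is an integer.

Write $z_j(t)=a_jt^{rq_j}+\dotsb$, where the dots stand for lower powers. Then
$a\neq0$, and by homogeneity
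\[
 \partial_jh(z(t))=\partial_jh(a)\,t^{r(d-q_j)}+\dotsb .
\]
For $j\geqslant2$ the left side is constant, so $\partial_jh(a)=0$. Since $a$ is
not a critical point, $\partial_1h(a)\neq0$. Thus $w(t):=\partial_1h(z(t))$ has
degree exactly $k:=r(d-q_1)$.

It remains to show that $a_1\neq0$. For $H(t):=h(z(t))$, Euler's identity and
the chain rule read
\[
 d\,H=q_1z_1w+\sum_{j\geqslant2}q_jc_jz_j,\qquad
 H'=z_1'w+\sum_{j\geqslant2}c_jz_j' .
\]
Differentiating the first equation and substituting the second, we obtain
\begin{equation}\label{key}
 q_1z_1w'-(d-q_1)z_1'w=\sum_{j\geqslant2}(d-q_j)c_jz_j' .
\end{equation}
Compare the coefficients of $t^{m+k-1}$. On the right the coefficient is zero,
because $\deg z_j\leqslant rq_j<k\leqslant m+k$ for $j\geqslant2$. On the left
it is the product of the leading coefficients of $z_1$ and $w$ and of the number
\[
 q_1k-(d-q_1)m=(d-q_1)(rq_1-m).
\]
Hence $m=rq_1$, which means that $a_1\neq0$.
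\end{proof}

\begin{example}
The choice of the point of $S$ matters. For $h=z_1^5+z_1z_2^2$, with $d=5$ and
$q=(1,2)$, the curve $\partial_2h=2$ has two branches at infinity,
$(t,t^{-1})$ and $(t^{-1},t)$. The first yields $a=(1,0)$. The second, on which
$m<0$, yields the useless point $a=(0,1)$ of the polar curve. The hypothesis on
the weights is needed too, as $h=z_1z_2$ shows.
\end{example}

\begin{remark}
The statement of Proposition~\ref{polar} is also a consequence of
\cite[Prop.~1]{Brz15}. Comparing leading terms along an arc is a classical
device, familiar from \cite{Mil68}. \textsc{Dzhafarov} \cite{Dzh26} has recently
used it, together with local curves on which $n-1$ partial derivatives keep
fixed ratios, to prove that $\Lo(f)$ is always attained on some coordinate polar
curve. That result does not give the value of the exponent, and we do not use
it.
\end{remark}

\begin{theorem}\label{main}
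If $f:(\C^n,0)\to(\C,0)$ is semiquasihomogeneous of type $(1;l_1,\dots,l_n)$,
then its critical point is isolated and
\[
 \Lo(f)=\max_{1\leqslant j\leqslant n}\Bigl(\frac1{l_j}-1\Bigr).
\]
\end{theorem}

\begin{proof}
Write $l_j=q_j/d$ with positive integers $q_j,d$, let $q_1$ be the smallest
$q_j$, and put $\theta:=(d-q_1)/q_1$. The function $F(t,u):=t^{-d}f(t\cdot u)$
is holomorphic near $\{0\}\times\C^n$, it satisfies $F(0,u)=f_0(u)$, and
\begin{equation}\label{scale}
 (\partial_jf)(t\cdot u)=t^{d-q_j}\,\frac{\partial F}{\partial u_j}(t,u).
\end{equation}
The polynomial $f_0$ has no critical point $u\neq0$, for otherwise the critical
points $t\cdot u$ would accumulate at $0$.

\emph{Upper bound.} By compactness there is a $c>0$ such that
$\|\nabla_uF(t,u)\|\geqslant c$ for $\|u\|=1$ and all small $t$. A small
$z\neq0$ can be written as $t\cdot u$ with $t=\max_j|z_j|^{1/q_j}$ and
$\|u\|=1$. Then $\|z\|\leqslant t^{q_1}$, and \eqref{scale} gives
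\[
 \|\nabla f(z)\|\geqslant c\,t^{d-q_1}\geqslant c\|z\|^{\theta}.
\]
So the critical point is isolated and $\Lo(f)\leqslant\theta$.

\emph{Lower bound.} If $q_1=d/2$, then $\theta=1\leqslant\Lo(f)$. Otherwise
$q_1+q_j<d$ for all $j$, and we take the point $a$ given by
Proposition~\ref{polar} for $h=f_0$. The fibres of $\nabla f_0$ are bounded,
hence finite, because $\|(\nabla f_0)(t\cdot u)\|\geqslant ct$ for $t\geqslant1$
and $\|u\|=1$. Therefore the system
\[
 \nabla_uF(t,u)=\nabla f_0(a)
\]
has only finitely many solutions with $t=0$. It consists of $n$ equations in
$n+1$ unknowns, so by (A) it has a sequence of solutions $(t,u)\to(0,a)$ with
$t\neq0$. The corresponding points $z=t\cdot u$ tend to $0$. By \eqref{scale}
they eventually satisfy
\[
 \|\nabla f(z)\|=|\partial_1f_0(a)|\,|t|^{d-q_1},\qquad
 \|z\|\geqslant\tfrac12|a_1|\,|t|^{q_1}>0 .
\]
Thus $\|\nabla f(z)\|/\|z\|^\theta$ is bounded along the sequence, and
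$\Lo(f)\geqslant\theta$.
\end{proof}

\begin{remark}
The upper bound is the usual one; cf.\ \cite{Plo85,Abd17}. The proof of the
lower bound combines the test curve $t\mapsto t\cdot a$ of \cite{KOP09} with the
standard degeneration of $f$ to $f_0$. It takes the place of the inequality
$\Lo(f_0)\leqslant\Lo(f)$ of \cite[Prop.~4.1]{BKO12}.
\end{remark}

We turn to arbitrary real weights. As in \cite{Brz15}, and following
\textsc{Saito} \cite{Sai71}, we split off squares. We remove all of them at
once, using the graded kernel of the Hessian. For positive weights and $f_+=0$
this way of splitting can be found in \cite[Lemma~2.1]{Zha26}.

\begin{lemma}\label{split}
Let $f$ be weakly semiquasihomogeneous of type $(1;l)$. Then the multiset of its
weights is a disjoint union $P\sqcup K$, where $P$ is invariant under
$\lambda\mapsto1-\lambda$ and $K$ consists of rational numbers in $(0,1/2)$.
Moreover, in suitable coordinates $f=g(y)+\sum_{i=1}^{|P|}x_i^2$, where $g$ is
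semiquasihomogeneous with weights $K$ (and $g=0$ if $K$ is empty).
\end{lemma}

\begin{proof}
The Hessian of $f_0$ at $0$ pairs variables of weight $\lambda$ only with
variables of weight $1-\lambda$, so its kernel is graded. After a linear change
among variables of equal weight we may write $z=(x,y)$, in such a way that the
quadratic part of $f_0$ is $\frac12x^{T}Ax$ with $A$ symmetric and invertible.
Let $P$ and $K$ be the weights of $x$ and of $y$. Since $A$ is invertible, $P$
has the stated symmetry, and $A^{-1}$ too pairs only complementary weights.

Consider the map-germs
\[
 \Psi_0:=(A^{-1}\nabla_xf_0,\;y),\qquad \Psi:=(A^{-1}\nabla_xf,\;y),
\]
which fix $0$. The $j$-th component of $\Psi_0$ lies in $E_{l_j}$, and that of
$\Psi-\Psi_0$ lies in $E_{>l_j}$. The differential of $\Psi_0$ at $0$ is the
identity, so that of $\Psi$ is unitriangular when the variables are sorted by
weight. Hence both maps are biholomorphic, and (C) applies to $f_0$ and to $f$.
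Substituting into monomials, we see that
\[
 \Psi_0^*E_1\subset E_1,\qquad \Psi^*E_{>1}\subset E_{>1},\qquad
 (\Psi^*-\Psi_0^*)E_1\subset E_{>1}.
\]
The first two inclusions hold for the inverse maps as well. Indeed, membership
in $E_1$ or $E_{>1}$ can be tested modulo all powers $\mm^N$, and an
automorphism of the finite-dimensional space $\mathcal{O}/\mm^N$ has the same
invariant subspaces as its inverse.

Put $G_0:=f_0\circ\Psi_0^{-1}$ and $G:=f\circ\Psi^{-1}$. Then $G_0\in E_1$ and
\[
 \Psi^*(G-G_0)=f_+-(\Psi^*-\Psi_0^*)G_0\in E_{>1},
\]
whence $G-G_0\in E_{>1}$. So the germs $g_0(y):=G_0(0,y)$ and $g(y):=G(0,y)$
satisfy $g_0\in E_1$ and $g-g_0\in E_{>1}$. By (C), $f_0$ is equivalent to
$g_0+\sum x_i^2$ and $f$ is equivalent to $g+\sum x_i^2$. We are done if $K$ is
empty. Otherwise $g_0$ has an isolated critical point, and its order is at least
$3$ because the Hessian of $f_0$ at $0$ has rank $|P|$.

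It remains to locate the weights $\kappa_i$ of the variables $y_i$. Since
$\nabla g_0$ does not vanish identically on the $y_i$-axis, $g_0$ contains a
monomial $y_i^{e_i}y_{j(i)}$ with $e_i\geqslant2$, where $j(i)=i$ is allowed.
Hence
\begin{equation}\label{system}
 e_i\kappa_i+\kappa_{j(i)}=1\qquad\text{for all } i .
\end{equation}
This linear system has a strictly diagonally dominant, hence invertible, integer
matrix. So the $\kappa_i$ are rational. Let $m$ be the smallest of them and $M$
the largest. By \eqref{system}, $M>0$ and $2M+m\leqslant1$. If $m\leqslant0$,
then \eqref{system} also gives $1\leqslant2m+M$, so $M\leqslant m\leqslant0$, a
contradiction. Therefore $m>0$ and $M<1/2$.
\end{proof}

\begin{theorem}\label{weak}
Let $f$ be weakly semiquasihomogeneous of type $(1;l_1,\dots,l_n)$. Form the
multisets $L:=[l_1,\dots,l_n]$ and $L^-:=[1-\lambda:\lambda\in L,\
\lambda>1/2]$, and let $l_{\min}$ be the least element of
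$(L\setminus L^-)\cup\{1/2\}$. Then $\Lo(f)=1/l_{\min}-1$.
\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{split}, $L^-$ consists of the elements of $P$
smaller than $1/2$. Hence $l_{\min}=\min(K\cup\{1/2\})$. The germ
$g(y)+\sum x_i^2$ is semiquasihomogeneous if each $x_i$ is given the weight
$1/2$, and its smallest weight is then $l_{\min}$. Apply Theorem~\ref{main}.
\end{proof}

The weights can also be read off from a relation $f\in(\nabla f)$ written in any
coordinates. The idea of using the Jordan decomposition of a vector field for
this purpose is Saito's \cite{Sai71}. We need it only on one space of jets,
which avoids formal coordinates and Artin approximation.

\begin{theorem}\label{free}
Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point, and suppose that
$f=\sum g_j\partial_jf$ with $g_j\in\mathcal{O}$. Let $\alpha_1,\dots,\alpha_n$
be the eigenvalues of the matrix $(\partial_jg_i(0))$, listed with
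multiplicities. Define $l_{\min}$ from the numbers
$l_j:=\operatorname{Re}\alpha_j$ as in Theorem~\ref{weak}. Then
$\Lo(f)=1/l_{\min}-1$.
\end{theorem}

\begin{proof}
The vector field $\delta:=\sum g_j\partial_j$ vanishes at $0$. Otherwise
$\delta=\partial_1$ in suitable coordinates, so $f=e^{z_1}v(z_2,\dots,z_n)$ with
$v\in\mm^2$, and the whole $z_1$-axis is critical.

Fix an integer $N>\Lo(f)+1$. Then $\delta$ is a derivation of the
finite-dimensional algebra $R:=\mathcal{O}/\mm^N$. By Leibniz's rule its
generalized eigenspaces satisfy $R_\alpha R_\beta\subset R_{\alpha+\beta}$. The
eigenvalues of $\delta$ on $\mm/\mm^2$ are the $\alpha_j$, so we can choose
coordinates $u_1,\dots,u_n\in\mm$ whose classes lie in
$R_{\alpha_1},\dots,R_{\alpha_n}$. The monomials $u^b$ with $|b|<N$ form a basis
of $R$, and $u^b\in R_{\langle b,\alpha\rangle}$.

Let $T$ be the Taylor polynomial of $f$ of degree $N-1$ in these coordinates.
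Since $\delta f=f$, the class of $f$ lies in $R_1$. So every monomial $u^b$ of
$T$ has $\langle b,\alpha\rangle=1$, and therefore $\langle b,l\rangle=1$. By
the choice of $N$,
\[
 \|\nabla f-\nabla T\|=O(\|u\|^{N-1})=o(\|\nabla f\|).
\]
Thus $T$ has an isolated critical point and $\Lo(T)=\Lo(f)$. Apply
Theorem~\ref{weak} to $T$.
\end{proof}

We close with a word on Teissier's conjecture. In \cite[Cor.~4]{Brz15},
formula \eqref{formula} is combined with Varchenko's theorem \cite{Var82} to
show that $\Lo$ is constant in topologically trivial deformations of a weakly
semiquasihomogeneous germ. Theorem~\ref{main} and Lemma~\ref{split} supply the
other ingredients of that deduction. We claim no simplification of the deduction
itself, which still uses Varchenko's theorem.

\end{document}
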